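\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=0.9in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{notation}[subsection]{Notation}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}

\title{Singular Surfaces with Many Lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that a projective surface of degree $d>3$ with finitely many lines, however singular, has at most $d^2(d^2-3d+3)$ of them, and that only the Fermat surfaces of degree $p^e+1$ in characteristic $p$ reach this number. Every other irreducible surface with finitely many lines has fewer than $3d^3$, and at most $(3Q+8)d^2$, where $Q$ is the largest power of $p$ not exceeding $d+\sqrt d$. The first bound has the correct order in every fixed positive characteristic. The second is optimal up to an absolute constant whenever $Q<d$.
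\end{abstract}

\maketitle

\section{Introduction}

Page, Ryan and Smith proved that a \emph{smooth} surface of degree $d>3$ in $\PP^3$ has at most $d^2(d^2-3d+3)$ lines, and they found the surfaces attaining this bound \cite[Thm 1.1]{PRS}. This paper removes the smoothness hypothesis from their theorem. It also determines the order of growth of the number of lines once their surfaces are set aside.

Our main result is the following.

\begin{theorem}\label{main}
Let $S\subseteq\PP^n$ be an irreducible surface of degree $d>3$, with arbitrary singularities, over an algebraically closed field of characteristic $p\geq0$. Suppose that the number $N$ of lines on $S$ is finite. Let $Q$ be the largest power of $p$ with $Q\leq d+\sqrt d$, and put $Q=1$ if $p=0$. Then exactly one of the following holds.
\begin{enumerate}
\item[(i)] We have $p>0$ and $d=p^e+1$, the surface $S$ spans a $\PP^3$ in which it is projectively equivalent to
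\begin{equation}\label{fermat}
x^{p^e+1}+y^{p^e+1}+z^{p^e+1}+w^{p^e+1}=0,
\end{equation}
and $N=d^2(d^2-3d+3)$.
\item[(ii)] We have $N<d^2(d^2-3d+3)$, and moreover
\begin{equation}\label{bounds}
N<3d^3\qquad\text{and}\qquad N\leq(3Q+8)d^2.
\end{equation}
\end{enumerate}
\end{theorem}

The earlier bound at this level of generality was Koll\'ar's $d^4$ \cite[Prop 53]{Kol}. The bounds \eqref{bounds} are matched by examples.

\begin{theorem}\label{examples}
Let $p>0$ and $d>3$, and let $q$ be a power of $p$ with $1<q<d$. There is an irreducible surface of degree $d$ in $\PP^3$, not equivalent to \eqref{fermat}, whose number of lines is finite and at least
\[
(d-1)q^2\Big\lfloor\frac d{q+1}\Big\rfloor\ \geq\ \frac{q(d^2-1)}3 .
\]
If $d=q+1$, the surface is smooth.
\end{theorem}

Thus the largest $N$ occurring in case (ii) lies between $d(d^2-1)/(3p)$ and $3d^3$ for all $d>p>0$. If $Q<d$, it lies between $Q(d^2-1)/3$ and $(3Q+8)d^2$, so it is determined up to a constant independent of both $d$ and $p$. (For $Q=1$, use the $3d^2$ lines on the Fermat surface.) The case $d=q+1$ gives smooth surfaces whose number of lines grows cubically; the existence of such surfaces was asked about in \cite[\S1]{PRS}.

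We use the terminology of \cite{KKP,PRS}.

\begin{definition}
A surface $\mathbb V(f)\subseteq\PP^3$ is \emph{extremal} if $\deg f=q+1$ and $f\in(x^q,y^q,z^q,w^q)$ for some power $q>1$ of the characteristic.
\end{definition}

A smooth extremal surface is projectively equivalent to \eqref{fermat} \cite[Thm 6.1]{KKP}, and it has exactly $d^2(d^2-3d+3)$ lines \cite[Thm 3.3.1]{BPRS}.

\subsection{Characteristic Zero and Large Characteristic}
Salmon's flecnode polynomial bounds the number of lines by $d(11d-24)$, unless it vanishes on all of $S$. By a theorem of Monge, in characteristic zero this happens only for ruled surfaces. The same is true for $p>d$; see \cite{Vol,Kol}, and \cite{FP} for a treatment by webs. For smooth surfaces in this range, Bauer and Rams lowered the bound to $11d^2-30d+18$ \cite{BR}. Our interest is in the range $p\leq d$, where Monge's theorem can fail. Singular quartics, including those in characteristics two and three, are studied in \cite{GR,Ven2,Ven3}.

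\subsection{Smooth Surfaces}
In most degrees, the examples of Theorem \ref{examples} with $q$ large have no smooth counterparts. For a smooth surface, the relevant power of $p$ is arithmetic.

\begin{theorem}\label{smooth}
Let $S\subseteq\PP^3$ be a smooth surface of degree $d\geq3$ in characteristic $p>0$, and let $q_0$ be the largest power of $p$ dividing $2d(d-1)(d-2)$. Then $S$ has at most $(3q_0^2+8)d^2$ lines. If $p\nmid d-1$, it has at most $(3q_0+8)d^2$ lines.
\end{theorem}

To our knowledge the case $q_0=1$ goes back to Voloch's study of asymptotic lines \cite{Vol}, and we claim no novelty for it. Two questions remain open here. We do not know whether smooth surfaces have $O(d^2)$ lines in \emph{all} degrees not of the form $p^e+1$. Also, when a power of $p$ lies in $[d,d+\sqrt d\,]$, Theorems \ref{main} and \ref{examples} differ by a factor of order $p$.

\medskip

The proof of Theorem \ref{main} occupies three sections and is independent of \cite{PRS}. Section \ref{sec:bound} bounds $N$ in terms of the contact order of the asymptotic lines at a general point. Section \ref{sec:contact} provides a substitute for Monge's theorem: this order is small or is a power of $p$. Section \ref{sec:flexy} treats surfaces whose second fundamental form vanishes, where a Wronskian gives the required bound unless the surface is extremal. Theorems \ref{examples} and \ref{smooth} are proved in Sections \ref{sec:examples} and \ref{sec:smooth}.

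All surfaces are reduced, and the ground field $k$ is algebraically closed.

\section{An Upper Bound from Asymptotic Lines}\label{sec:bound}

It suffices to prove Theorem \ref{main} for $n=3$. Indeed, a general projection maps $S$ finitely and birationally onto a surface $S'\subseteq\PP^3$ of degree $d$, and it keeps the lines of $S$ distinct. All but finitely many lines of $S'$ lift to lines of $S$, so $S'$ has finitely many lines. If $S'$ is smooth, then $S\cong S'$ and $h^0(\OO_S(1))=4$, so $S$ spans a $\PP^3$ and is projectively equivalent to $S'$.

\begin{notation}\label{notation}
Let $S=\mathbb V(f)\subseteq\PP^3$ be irreducible of degree $d\geq3$, with $N<\infty$ lines, and let $K=k(S)$. Choose general affine coordinates $x,y,z$, so that $K/k(x,y)$ is separable. We write $\varphi\mapsto\varphi(x+u,y+v)$ for Taylor expansion. This is the unique $k$-algebra map $K\to K[[u,v]]$ that sends $x,y$ to $x+u,y+v$ and is the identity modulo $\mm=(u,v)$. It extends uniquely to finite separable extensions of $K$. Write
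\begin{equation}\label{taylor}
z(x+u,y+v)-z-z_xu-z_yv=\Phi_\mu+\Phi_{\mu+1}+\cdots,
\end{equation}
where $\Phi_i\in K[u,v]$ is a form of degree $i$ and $\Phi_\mu\neq0$. This series is a local equation of the tangent plane section at the generic point of $S$. We may assume that $\Phi_\mu(0,1)\neq0$.

An \emph{asymptotic slope} is a root $c\in\overline K$ of $\Phi_\mu(1,c)=0$. Its \emph{contact order} $m(c)$ is the order in $t$ of \eqref{taylor} at $(u,v)=(t,ct)$. It is the intersection multiplicity of $S$ with the corresponding tangent line at the generic point. That line does not lie on $S$, since the finitely many lines on $S$ are defined over $k$. So, with $m=\max_c m(c)$, we have
\[
2\leq\mu<m\leq d .
\]
\end{notation}

The goal of this section is the following estimate. For $(\mu,m)=(2,3)$ it is Salmon's bound.

\begin{theorem}\label{basic}
We have
\[
N\leq b(\mu,m):=d\big[m(\mu(d-3)+d)+\mu(d-\mu-1)\big].
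\]
If there is only one asymptotic slope and it lies in $K$, then $N\leq b(\mu,m)/\mu$.
\end{theorem}

\subsection{Tangent lines along a plane section}\label{ruled}
Let $\Pi$ be a general plane. It meets the lines of $S$ in distinct points, and such a point is singular on $S$ only if the whole line is. The curve $S\cap\Pi$ is integral. At a general point $P$ of it, the tangent plane section has multiplicity $\mu$, every tangent line has contact order at most $m$, and the line $\Pi\cap T_PS$ has contact order exactly $\mu$.

Let $C$ be the normalization of $S\cap\Pi$, with hyperplane class $H$. Let $\Delta$ be the divisor of common zeros on $C$ of the partial derivatives of $f$, and put $\delta=\deg\Delta$. At most $\delta$ lines lie in the singular locus of $S$. The gradient of $f$ gives an exact sequence
\[
0\to\mathbb T\to\OO_C^{4}\to\OO_C((d-1)H-\Delta)\to0,
\]
and $\OO_C(-H)\subseteq\mathbb T$ by Euler's formula. Let $R\to C$ be the ruled surface of one-dimensional subspaces of $\mathbb T/\OO_C(-H)$. It parametrizes a point of $C$ together with a tangent line there. Let $E$ be the tautological rank two bundle on $R$, and write $E/\OO(-H)=\OO(-\zeta)$. Then
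\begin{equation}\label{numbers}
H^2=0,\qquad H\cdot\zeta=d,\qquad\zeta^2=d(d-2)-\delta .
\end{equation}

Restricting $f$ to lines gives a section of $\operatorname{Sym}^dE^*$. This bundle is filtered by the order of vanishing at the point of tangency, and its graded pieces are line bundles of classes
\[
M_i=(d-i)H+i\zeta .
\]
The section lies in the $\mu$-th step of the filtration and induces a nonzero section of $\OO(M_\mu)$. Let $W\subseteq R$ be its divisor. Each line of $S$ not in the singular locus gives a point of $W$, which we call \emph{marked}. Distinct marked points lie in distinct fibers of $R$.

\begin{proof}[Proof of Theorem \ref{basic}]
Put $M=(d-\mu-1)H+m\zeta$. Let $W'$ be an irreducible component of $W$ dominating $C$, and let $m'$ be the contact order of its general line, so $\mu<m'\leq m$. Then $f$ induces a nonzero section of $\OO(M_{m'})|_{W'}$, which vanishes at all marked points of $W'$.

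The equation of $\Pi$ induces a section of $\OO(\zeta)$. It is nonzero on $W'$ because $\Pi\cap T_PS$ is not asymptotic for general $P$. Hence $\zeta\cdot W'\geq0$. Since $M-M_{m'}=(m'-\mu-1)H+(m-m')\zeta$, the curve $W'$ has at most $M\cdot W'$ marked points.

A fiber has at most one marked point, and its intersection number with $M$ is $m$. So the total number of marked points is at most
\[
M\cdot M_\mu=b(\mu,m)-\mu m\delta .
\]
If the only asymptotic slope lies in $K$, then $W'$ has multiplicity $\mu$ in $W$. As $m>\mu$, we may then divide this count by $\mu$. In either case, adding the at most $\delta$ lines in the singular locus gives the result.
\end{proof}

\begin{corollary}\label{quartic}
We have $N\leq d^2(d^2-3d+3)$. If $d>3$ and equality holds, then $\mu=d-1$.
\end{corollary}

\begin{proof}
We have $b(\mu,m)\leq b(\mu,d)=d^2(d^2-3d+3)-d(d-1-\mu)\big(d(d-3)-\mu\big)$.
\end{proof}

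\begin{remark}
A reducible surface of degree $d$ with finitely many lines has strictly fewer than $d^2(d^2-3d+3)$ of them. Indeed, its components have degree at least three, and $d(d^2-3d+3)$ is strictly increasing.
\end{remark}

For later use, we note that for $q\geq3$,
\begin{equation}\label{values}
\begin{gathered}
b(2,m)=3md(d-2)+2d(d-3)\leq(3m+2)d^2,\\
\tfrac1q\,b(q,m)\leq\big(\tfrac43m+1\big)d^2,\qquad
b(q,q+1)=(q^2+3q+1)d^2-4q(q+1)d .
\end{gathered}
\end{equation}

\section{The Contact Order of an Asymptotic Line}\label{sec:contact}

In this section we restrict the possible values of $m(c)$, and deduce \eqref{bounds} when $\mu=2$.

\begin{theorem}\label{contact}
Let $c$ be an asymptotic slope that is separable over $K$, and let $\ell$ be its multiplicity as a root of $\Phi_\mu(1,\cdot)$. Let $r\in\{1,2,\dots,\infty\}$ be the order in $t$ of $c(x+t,y+ct)-c$. Then
\begin{enumerate}
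\item[(i)] $m(c)\leq\mu+\ell r$;
\item[(ii)] if $r\geq2$, then $p>0$ and $m(c)$ is a power of $p$.
\end{enumerate}
In particular, $m(c)\leq\mu+\ell$ or $m(c)$ is a power of $p$.
\end{theorem}

\begin{proof}
In this proof we write $m$ for $m(c)$. Put $h=z_x+cz_y$. For some $a\neq0$,
\begin{equation}\label{line}
z(x+s,y+cs)=z+hs+as^m+O(s^{m+1}).
\end{equation}
For $\varphi\in K(c)$ write $\varphi(t)=\varphi(x+t,y+ct)$, and put $\kappa(t)=c(t)-c$. The series
\[
Z(X,Y)=z(x+X,\,y+cX+Y)-z-hX-z_yY
\]
has no constant or linear terms, and $Z(X,0)=aX^m+\cdots$. Applying $\varphi\mapsto\varphi(t)$ to the coefficients of \eqref{line} gives
\begin{equation}\label{moving}
Z(t+s,\,s\kappa(t))=Z(t,0)+s\,h_1(t)+a(t)s^m+O(s^{m+1})
\end{equation}
for some series $h_1$. On the right, every term of total degree less than $m$ is linear in $s$, and the part of degree $m$ has the form $at^m+a'st^{m-1}+as^m$.

If $r=\infty$, this last expression equals $a(t+s)^m$. Since $m\geq3$, symmetry in $s,t$ forces $a'=0$. So $(t+s)^m=t^m+s^m$, and $m$ is a power of $p$.

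Now let $\kappa=\kappa_0t^r+\cdots$ with $\kappa_0\neq0$. Give $X$ and $Y$ the weights $1$ and $r+1$. Let $Z_0$ be the part of $Z$ of lowest weight $\omega$; note that $\omega\leq m$. The substitution $X=t+s$, $Y=\kappa_0st^r$ is injective on polynomials, and it takes $Z_0$ to the lowest degree part of \eqref{moving}. We use the following observation twice: if $Z_1$ is weighted homogeneous and $Y\nmid Z_1$, then the image of $Y^iZ_1$ is divisible by exactly $s^i$ and by exactly $t^{ri}$.

Suppose $\omega<m$. Then the image of $Z_0$ is a multiple of $st^{\omega-1}$. By the observation, $Y\mid Z_0$ and $\omega=r+1$, so $Z_0$ is a constant multiple of $Y$. This is impossible, since $Z$ has no linear terms. Thus $\omega=m$. The monomial $X^{\mu-\ell}Y^\ell$ occurs in $Z$ and has weight $\mu+\ell r$, which proves (i).

For (ii), suppose that $r\geq2$ and that $m$ is not a power of $p$. Let $\nu$ be the largest power of $p$ dividing $m$, with $\nu=1$ if $p=0$. Then $\nu\leq m/2<m-1$. The image of $Z_0-aX^m$ is
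\begin{equation}\label{image}
a\big(t^m+s^m-(t+s)^m\big)+a'st^{m-1},
\end{equation}
which is divisible by exactly $t^\nu$. Writing $Z_0-aX^m=Y^iZ_1$ with $Y\nmid Z_1$, we get $ri=\nu$. In particular $\nu\geq2$ and $i<\nu$. The exact power of $s$ dividing \eqref{image} is then $s$ or $s^\nu$, so $i=1$ and $r=\nu$.

Finally, set $s=1-t$. The image of $YZ_1$ becomes $\kappa_0Z_1(1,0)\,t^r(1-t)+O(t^{2r})$, which has a nonzero term in $t^{r+1}$. The first summand of \eqref{image} becomes a polynomial in $t^r$. So that term comes from the second summand, and $m\leq r+2$. Since $m\geq2r$, we get $r=\nu=2$ and $m=4$. But then $p=2$ and $m$ is a power of $p$, a contradiction.
\end{proof}

The inseparable slopes that we shall meet are simpler.

\begin{lemma}\label{insep}
Suppose that $\mu$ is a power of $p$, and that $\Phi_\mu=A(v^\mu-\theta u^\mu)$ with $A\in K$ and $\theta\in K\setminus K^p$. Then $c=\theta^{1/\mu}$ has degree $\mu$ over $K$, and $m=\mu+1$.
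\end{lemma}

\begin{proof}
The statement on the degree is standard. Applying $u\partial_x+v\partial_y$ to the coefficients of $\Phi_\mu$ gives $(\mu+1)\Phi_{\mu+1}=\Phi_{\mu+1}$. Hence $\Phi_{\mu+1}(1,c)=-A(\theta_x+c\theta_y)$. This is nonzero because $d\theta\neq0$ and $c\notin K$.
\end{proof}

\begin{corollary}\label{mu2}
If $\mu=2$, then \eqref{bounds} holds.
\end{corollary}

\begin{proof}
First, $N\leq b(2,d)<3d^3$. For the second bound, use Theorem \ref{basic} and \eqref{values}. If there are two distinct slopes, they are separable, so $m\leq\max(3,Q)$ and $N\leq(3m+2)d^2$. If there is a double slope in $K$, then $m\leq\max(4,Q)$ and $N\leq\frac12(3m+2)d^2$. If there is a double slope outside $K$, then $p=2$, Lemma \ref{insep} gives $m=3$, and $N\leq11d^2$.
\end{proof}

\section{Flexy Surfaces with Many Lines are Extremal}\label{sec:flexy}

We now finish the proof of Theorem \ref{main}. Until that proof we assume $\mu\geq3$, so that $S$ is \emph{flexy} in the sense of Ellenberg and Hablicsek \cite{EH}. We first show that the Gauss map is the $\mu$-th power of a map $g$. The argument then turns on how closely $g$ comes to sending tangent lines to lines.

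The preliminary lemmas adapt familiar facts on nonreflexive curves and order sequences \cite{Par,Hef,SV}. They use the following consequence of Lucas's theorem.

\begin{lemma}\label{lucas}
Let $n\geq3$, and let $I$ be a multi-index with $|I|\geq n$. Suppose that $\binom IJ=0$ in $k$ whenever $2\leq|J|<n$. Then $p>0$, and some entry of $I$ is at least $p^a$, for some $p^a\geq n$.
\end{lemma}

\begin{proof}
Taking $|J|=2$ shows that $p>0$. Use the base $p$ digits of its entries to write $I$ as a sum of vectors $p^ae_i$. Every partial sum $J$ has $\binom IJ\neq0$. If all summands had size less than $n$, they would all have size one, and two of them would give a partial sum with $|J|=2$.
\end{proof}

\subsection{A root of the Gauss map}

\begin{lemma}\label{gauss}
We have $p>0$, and $q:=\mu$ is a power of $p$. There is $g=(\alpha,\beta,\gamma)\in K^3$ with
\[
z_x=\alpha^q,\qquad z_y=\beta^q,\qquad z-xz_x-yz_y=\gamma^q .
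\]
There is exactly one asymptotic slope $c$, and one of the following holds:
\begin{enumerate}
\item[(a)] $dg$ has rank one, and $c\in K$;
\item[(b)] $dg$ has rank two, $[K(c):K]=q$, and $m=q+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z^{(I)}$ denote the Taylor coefficients of $z$. They vanish for $2\leq|I|<\mu$, and $(z^{(J)})^{(I-J)}=\binom IJz^{(I)}$. By Lemma \ref{lucas}, $\mu=q$ is a power of $p$ and $\Phi_q$ is a combination of $u^q$ and $v^q$. In particular, $c$ is unique and $\theta:=c^q\in K$.

Differentiating \eqref{taylor} now shows that the Taylor series of $z_x$, $z_y$ and $z-xz_x-yz_y$ are constant modulo $\mm^q$. So these functions are $q$-th powers. Write $\Delta\varphi=\varphi(x+u,y+v)-\varphi$, with linear part $\varphi_1=\varphi_xu+\varphi_yv$. Since $z=x\alpha^q+y\beta^q+\gamma^q$, the series \eqref{taylor} equals
\begin{equation}\label{section}
(x+u)(\Delta\alpha)^q+(y+v)(\Delta\beta)^q+(\Delta\gamma)^q .
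\end{equation}
Therefore
\begin{equation}\label{leading}
\Phi_q=x\alpha_1^q+y\beta_1^q+\gamma_1^q,\qquad\Phi_{q+1}=u\alpha_1^q+v\beta_1^q .
\end{equation}
So $dg\neq0$. If $dg$ has rank one, its kernel has slope $c$, and $c\in K$.

Suppose $dg$ has rank two, and put $\dot\varphi=\varphi_x+c\varphi_y$, so that $\dot\varphi^q=\varphi_x^q+\theta\varphi_y^q\in K$. Differentiating the identity $\Phi_q(1,c)=0$ in $K$ gives
\[
\dot\alpha^q\,dx+\dot\beta^q\,dy+\Phi_q(0,1)\,d\theta=0 .
\]
If $d\theta=0$, then $\dot\alpha=\dot\beta=0$, and hence $\dot\gamma=0$, contrary to the rank assumption. So Lemma \ref{insep} applies.
\end{proof}

Assume we are in case (b). Let $g_i\in K[u,v]^3$ be the part of degree $i$ of the Taylor series of $g$, and define
\[
j=\inf\{i\geq2\mid g_1\wedge g_i\neq0\}\in\{2,3,\dots,\infty\}.
\]
The entries of $g_1$ have no common factor. So for $1\leq i<j$ we have
\begin{equation}\label{proportional}
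g_i=\rho_ig_1\quad\text{with}\quad\rho_i\in K[u,v].
\end{equation}

\begin{lemma}\label{jpower}
If $2<j<\infty$, then $j$ is a power of $p$.
\end{lemma}

\begin{proof}
Let $D^{(i)}$ be the $k[u,v]$-linear operator on $K[u,v]$ that sends $\varphi\in K$ to the degree $i$ part of its Taylor series. For $2\leq i<j$, apply $D^{(j-i)}$ to \eqref{proportional}. By the Leibniz rule, $\binom jig_j$ is a combination of $g_1,\dots,g_{j-i+1}$, and hence a multiple of $g_1$. So $\binom ji=0$, and Lemma \ref{lucas} applies.
\end{proof}

\subsection{A Wronskian bound}
When $j$ is small, we can improve on Theorem \ref{basic}.

\begin{proposition}\label{wronskian}
In case \textup{(b)}, if $j+1<q$, then $N\leq q(j+1)d(d-4)+(j+4)d^2$.
\end{proposition}

\begin{proof}
We use the notation of \S\ref{ruled}. Regard $g$ as the map $(\alpha:\beta:-1:\gamma)$ to $\PP^3$. It is the $q$-th root of the Gauss map, so it is a morphism on the smooth locus of $S$. A projective change of coordinates alters it only by a projective transformation. Its hyperplane class $G$ on $C$ has degree $(d(d-1)-\delta)/q$.

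Take a tangent line at a smooth point of $S$, with local parameter $t$. Modulo $t^q$ the line lies in $S$, so a lift of $g$ to $k^4$ has an expansion $\sum_{i<q}\hat g_it^i$ along it. Put
\[
\tau=\hat g_0\wedge\hat g_1\wedge\hat g_j .
\]
We have $\hat g_0\wedge\hat g_1\wedge\hat g_i=0$ for $i<j$. So multiplying the lift by a unit $\lambda(t)$ multiplies $\tau$ by $\lambda(0)^3$, and a substitution $t\mapsto at+\cdots$ multiplies $\tau$ by $a^{j+1}$. On $R$, the cotangent space of the line at the point of tangency has class $\zeta-H$. Thus the four coordinates of $\tau$ are rational sections of $\OO_R(3G+(j+1)(\zeta-H))$.

We claim that their poles are bounded by $(j+1)\Delta$. Let $\OO$ be the local ring of a point of $C$, and let $\pi\in\OO$ be an equation of $\Delta$. Choose an affine chart with $x,y,z\in\OO$. By Euler's formula, $f_x,f_y,f_z$ generate $(\pi)$, and we may assume that $f_z/\pi$ is a unit. Then $u,v$ are fiber coordinates on $\mathbb T/\OO_C(-H)$ near the point. The polynomial
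\[
\pi^{-2}f(x+\pi u',\,y+\pi v',\,z+\pi z')
\]
has coefficients in $\OO$, no constant term, and a unit as the coefficient of $z'$. It therefore defines $z'$ as an element of $\OO[[u',v']]$. Consequently the Taylor series of $z_x$, $z_y$ and $z-xz_x-yz_y$ along $C$ lie in $\OO[[u/\pi,v/\pi]]$. Taking $q$-th roots, so do those of $\alpha,\beta,\gamma$. Hence $\pi^{j+1}\tau$ is regular, as claimed.

So the coordinates of $\tau$ are regular sections of $\OO_R(T)$, where
\[
T=3G+(j+1)(\zeta-H+\Delta).
\]
They vanish at the marked points. Indeed, the tangent planes along a line of $S$ belong to a pencil, so $g$ maps that line into a line.

On the other hand, $g_1\wedge g_j$ is a nonzero vector of forms over $K$ of degree $j+1<[K(c):K]$. It therefore does not vanish at $(1,c)$. As $\Pi$ is general, $\tau$ is not identically zero on any component of $W$ dominating $C$. A fiber has at most one marked point and meets $T$ with degree $j+1$. By \eqref{numbers}, the number of marked points is at most
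\[
T\cdot M_q=3d(d-1)-3\delta+(j+1)\big(qd(d-4)+d^2\big).
\]
Adding at most $\delta$ lines in the singular locus gives the result.
\end{proof}

\subsection{Recognizing extremal surfaces}
When $j$ is large, the tangent plane sections are too well approximated by curves of degree $q+1$.

\begin{proposition}\label{recognize}
In case \textup{(b)}, put $j'=\min(j,q)$. If $qj'>d+d/q$, then $S$ is extremal of degree $q+1$. The inequality holds whenever $d=q+1$.
\end{proposition}

\begin{proof}
The last assertion follows from $2q^2>(q+1)^2$, which holds for $q\geq3$.

Let $B=\Phi_q+\Phi_{q+1}$. Since $m=q+1$, the two summands are coprime. So $B$ defines a geometrically integral curve of degree $q+1$ in the generic tangent plane, with multiplicity $q$ at the point of tangency. Let $F(u,v)$ be the restriction of $f$ to this plane. Up to a unit, $F$ is the series \eqref{section}. By \eqref{proportional} and \eqref{leading}, that series is congruent to $(\sum_{i<j'}\rho_i)^qB$ modulo $\mm^{qj'}$. So $F$ and $B$ have local intersection number at least $q^2j'>(q+1)d$. By B\'ezout's theorem, $B$ divides $F$.

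Spread $B$ out over a dense open subset $U$ of the smooth locus. For each $P\in U$ we get an integral curve $B_P\subseteq S$ of degree $q+1$, with multiplicity $q$ at $P$. After shrinking $U$, the strict transforms of these curves on a resolution of $S$ form a flat family, and so have a common numerical class $D$. Choose $P'\in U$, and let $P\in U$ be a smooth point of $B_{P'}$. Then $B_P\neq B_{P'}$, and these curves meet at $P$ with multiplicity at least $q$. Thus $D^2\geq q$. If $H$ is the hyperplane class on the resolution, the Hodge index theorem gives
\[
dq\leq H^2D^2\leq(H\cdot D)^2=(q+1)^2,
\]
so $d\leq q+2$.

If $d=q+2$, then $F/B$ defines a line on $S$. This line is defined over $k$, so it lies in every tangent plane. That is impossible, because $dg$ has rank two and so the Gauss image is a surface. Hence $d=q+1$, and $F$ is a constant multiple of $B$.

By \eqref{leading}, the restriction of $f$ to a general tangent plane lies in the ideal generated by the $q$-th powers of the coordinates. Every pencil of planes meets the closure of the Gauss image, so a general line of $\PP^3$ lies in a general tangent plane. Therefore, for all $P,P'\in k^4$, the form $f(sP+tP')$ has no term $s^it^{q+1-i}$ with $2\leq i<q$. This says that every exponent $I$ occurring in $f$ has $\binom IJ=0$ for $2\leq|J|<q$. By Lemma \ref{lucas}, every monomial of $f$ is divisible by the $q$-th power of a variable.
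\end{proof}

\begin{lemma}\label{singextremal}
In case \textup{(b)}, if $S$ is extremal of degree $q+1$ and singular, then $N\leq2d^2$.
\end{lemma}

\begin{proof}
Write $f(P)=\sigma(P,P)$, where $\sigma(P,P')=\sum a_{il}P_i(P'_l)^q$. The matrix $(a_{il})$ has rank three, since $S$ is singular and its Gauss image is a surface. Let $o$ and $o'$ be the points with $\sigma(\cdot,o)=0$ and $\sigma(o',\cdot)=0$.

If a line $L$ lies on $S$, then $\sigma$ vanishes on $L\times L$. If moreover $o\notin L$, then the linear forms $\sigma(\cdot,P')$ with $P'\in L$ span a two-dimensional space. They therefore cut out $L$, so $o'\in L$. Thus every line on $S$ passes through $o$ or $o'$. The lines on $S$ through a given point form a finite subset of $\PP^2$ defined by forms of degree at most $d$, so there are at most $d^2$ of them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A smooth extremal surface satisfies (i). Assume that $S\subseteq\PP^3$ is not a smooth extremal surface. We prove (ii).

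Suppose $N=d^2(d^2-3d+3)$. By Corollary \ref{quartic}, $\mu=d-1\geq3$. Case (a) of Lemma \ref{gauss} is excluded by the second statement of Theorem \ref{basic}. Case (b) is excluded by Proposition \ref{recognize} and Lemma \ref{singextremal}. So $N<d^2(d^2-3d+3)$.

It remains to prove \eqref{bounds}. By Corollary \ref{mu2} we may assume $\mu=q\geq3$; note that $q\leq Q$. In case (a), Theorem \ref{contact} gives $m\leq\min(d,2Q)$. Both bounds then follow from $N\leq(\frac43m+1)d^2$.

In case (b) we have $N\leq b(q,q+1)$. If $q=3$, this reads $N\leq19d^2-48d<3d^3$. It is also at most $(3Q+8)d^2$, because $Q\geq3$ always and $Q\geq9$ when $d>24$.

So let $q\geq4$. By Proposition \ref{recognize} and Lemma \ref{singextremal}, we may assume
\[
qj'\leq d+d/q\leq\tfrac54d .
\]
If $qj'>d$, then $q^2>d$, and so $d/q<\sqrt d$. Hence $qj'\leq d+\sqrt d$ in any case. In particular, $qj'\leq Q$ whenever $j'$ is a power of $p$.

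If $j\geq q$, then $q^2\leq\min(Q,\frac54d)$. Both bounds follow from $N\leq(q^2+3q+1)d^2\leq2q^2d^2$.

If $j<q$, then $j$ is $2$ or a power of $p$ by Lemma \ref{jpower}. So $j+1<q$, and Proposition \ref{wronskian} applies. Since $q(j+1)\leq\frac32qj<2d$ and $j<d$, it gives
\[
N\leq2d^2(d-4)+(d+4)d^2<3d^3 .
\]
It also gives $N\leq(qj+q+j+4)d^2$. The coefficient is $3q+6\leq3Q+6$ if $j=2$, and is at most $3Q+4$ otherwise.
\end{proof}

\section{Surfaces with Many Lines in Every Degree}\label{sec:examples}

Our examples carry a pencil of plane curves, many members of which split into concurrent lines. For quartics in characteristic three, this mechanism appears in the quasi-elliptic fibrations of \cite{RS,Ven3}.

\begin{proof}[Proof of Theorem \ref{examples}]
Put $n=\lfloor d/(q+1)\rfloor\geq1$, and let $S$ be the projective closure of the affine surface defined by
\[
f=(x^q+zy^q)^n+x+z^{d-1}y+z^2 .
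\]
This polynomial has degree $d$. Its homogenization contains the monomial $z^2w^{d-2}$, so $S$ is not extremal.

Consider the plane $z=a$. If $a^{(d-1)q}=a$, then $f$ restricts to $\lambda^{qn}+\lambda+a^2$, where $\lambda=x+a^{d-1}y$. This defines $qn$ distinct lines. There are $(d-1)q$ such values of $a$, so we obtain $(d-1)q^2n$ lines. Since $2n(q+1)\geq d+1$ and $q/(q+1)\geq\frac23$, this number is at least $q(d^2-1)/3$.

For every other $a$, the functions $X=x+a^{1/q}y$ and $Y=x+a^{d-1}y+a^2$ are affine coordinates on the plane. There $f$ restricts to $X^{qn}+Y$, which is irreducible and not linear. As $f$ is monic in $x$, it follows that $f$ is irreducible. It also follows that only finitely many lines of $S$ lie in the planes $z=a$ or at infinity.

Any other line has the form $x=a_0+a_1z$, $y=b_0+b_1z$. It lies on $S$ when the coefficients of $f(a_0+a_1z,\,b_0+b_1z,\,z)\in k[z]$ vanish. The first summand of $f$ involves only $q$-th powers of $a_0,a_1,b_0,b_1$. So the linearization of these equations at any solution is
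\[
\dot a_0+\dot a_1z+\dot b_0z^{d-1}+\dot b_1z^d=0 .
\]
This has only the zero solution. Hence all solutions are isolated, and $S$ has finitely many lines.

Finally, if $d=q+1$, the homogeneous equation is
\[
wx^q+zy^q+xw^q+yz^q+z^2w^{q-1}=0 .
\]
Its derivatives in $x$ and $y$ are $w^q$ and $z^q$. On the line $z=w=0$, its other two derivatives are $y^q$ and $x^q$. So $S$ is smooth.
\end{proof}

\section{An Arithmetic Bound for Smooth Surfaces}\label{sec:smooth}

For a smooth surface, Chern numbers limit the integer $r$ of Theorem \ref{contact}. Let $S$ and $q_0$ be as in Theorem \ref{smooth}. A smooth surface of degree at least three has finitely many lines, so Notation \ref{notation} applies.

\begin{lemma}\label{chern}
If $c$ is a separable asymptotic slope of multiplicity $\ell$, then $m(c)\leq\mu+\ell q_0$.
\end{lemma}

\begin{proof}
Put $K'=K(c)$ and $h=z_x+cz_y$. We have $[K':K]\leq2$; when $\mu\geq3$, this follows from Lemma \ref{gauss}. The asymptotic line has field of definition
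\[
K_0=k(c,\ y-cx,\ h,\ z-hx).
\]
It meets $S$ in finitely many points, so $K'/K_0$ is finite. Let $\iota$ be the inseparable degree of this extension.

Choose a smooth projective model of $K'$ that maps to both $S$ and the Grassmannian of lines. On it, let $H$ be the hyperplane class, let $E\subseteq\OO^4$ be the tautological bundle, and put $P=c_1(E^*)$. The point of tangency gives a subbundle $\OO(-H)\subseteq E$. Since $S$ is smooth, the gradient gives a surjection $\OO^4/E\to\OO((d-1)H)$. Thus
\[
c_2(E)=H\cdot(P-H),\qquad c_2(\OO^4/E)=(d-1)H\cdot\big(P-(d-1)H\big).
\]
Both classes are pulled back from the Grassmannian, so both numbers are divisible by $[K':K_0]$. Hence $\iota$ divides
\[
(d-1)c_2(E)-c_2(\OO^4/E)=[K':K]\,d(d-1)(d-2),
\]
and so $\iota\leq q_0$.

Put $r'=\min(r,m(c)-1)$, and consider the map $\varphi\mapsto\varphi(t)$ from the proof of Theorem \ref{contact}. Modulo $t^{r'}$ we have $c(t)\equiv c$, and \eqref{line} and its derivative give $z(t)\equiv z+ht$ and $h(t)\equiv h$. So $\varphi(t)\equiv\varphi$ for the four generators of $K_0$. The same then holds for every element of $K'$ separable over $K_0$, and in particular for $x^\iota$. Since $x(t)^\iota=x^\iota+t^\iota$, we get $r'\leq\iota\leq q_0$. Thus either $m(c)\leq q_0+1$, or $r\leq q_0$ and Theorem \ref{contact}(i) applies.
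\end{proof}

\begin{proof}[Proof of Theorem \ref{smooth}]
Suppose $\mu=2$. In the three cases in the proof of Corollary \ref{mu2}, Lemmas \ref{chern} and \ref{insep} give $m\leq q_0+2$, $m\leq2q_0+2$ and $m=3$, respectively. Each yields $N\leq(3q_0+8)d^2$.

Suppose $\mu=q\geq3$. We may assume that $S$ contains a line. On that line the Gauss map has degree $d-1$ and is a $q$-th power, so $q\mid d-1$. In particular, $p\mid d-1$ and $3\leq q\leq q_0$. In case (a) of Lemma \ref{gauss}, we have $m\leq q_0+q_0^2$ and $N\leq(\frac43m+1)d^2$. In case (b), we have $N\leq(q^2+3q+1)d^2$. Both bounds are at most $(3q_0^2+8)d^2$.
\end{proof}

\end{document}
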